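\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ga}{\operatorname{Ga}}
\newcommand{\ind}{\mathbb I}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\edge}[2]{[\![#1,#2]\!]}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}\newcommand{\bo}{\mathbf o}
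\newcommand{\bv}{\mathbf v}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\one}{\mathbf 1}\newcommand{\zero}{\mathbf 0}

\title{Negative association between families of Busemann functions\\ in last-passage percolation and the inverse-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bates and Shen proved that in exponential last-passage percolation, any one Busemann increment is negatively associated with the other increments along a down-right path, whatever their directions. We study what happens when the single increment is replaced by a family. First, the increments northwest of a vertex are jointly negatively associated with the increments southeast of it, with arbitrarily many directions allowed on every edge. Second, a family with ordered directions, again with several directions per edge, is negatively associated with all increments before, between and after its edges. Third, full negative association is false: we give a counterexample with four increments on a down-right path. All three results are also proved for the inverse-gamma polymer. The main tool is an explicit formula for the response of the Busemann process to a change in one increment.
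\end{abstract}

\tableofcontents

\section{Introduction}

The probabilistic derivations of the Kardar--Parisi--Zhang (KPZ) exponents in exactly solvable models, such as \cite{BCS,Sep}, start from the fact that a Busemann function has independent increments along a down-right path. Independence is not expected for general weights, and negative correlation has been proposed as a substitute \cite{AK}. The solvable models offer a place to test this idea, since increments taken in \emph{different} asymptotic directions are dependent even there.

Bates and Shen \cite{BS} recently showed that this dependence is negative in exponential last-passage percolation (LPP). Their theorem compares one increment at a time with all the others. As they point out \cite[Remark 1.2]{BS}, this falls short of negative association in the sense of Joag-Dev and Proschan \cite{JP}, which compares two arbitrary disjoint families. They also leave the other solvable models for future work.

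This paper proves negative association between two families in two situations: when the families are separated in space (Theorem~\ref{thm:sep}), and when one of them has ordered directions (Theorem~\ref{thm:cross}). The second result contains the main theorem of \cite{BS}. We then show that negative association can fail outside these situations (Theorem~\ref{thm:fail}). Everything is proved at both zero and positive temperature.

\subsection{The two models and their Busemann functions}

Let $\be_1=(1,0)$, $\be_2=(0,1)$ and $\one=\be_1+\be_2$. Attach i.i.d.\ weights $\omega_\bv$ to the vertices of $\Z^2$, and write $\omega(\mathbf p)$ for the sum of the weights on an up-right path $\mathbf p$. We consider two models.
\begin{itemize}
\item \emph{Exponential LPP.} Here $\omega_\bv\sim\Exp(1)$ and $G_{\bx,\bv}=\max_{\mathbf p}\omega(\mathbf p)$, the maximum being over up-right paths from $\bx$ to $\bv$. For $\rho\in(0,1)$, let $\boldsymbol\xi[\rho]$ be the direction of $(\rho^2,(1-\rho)^2)$.
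\item \emph{The inverse-gamma polymer} with parameter $\alpha>0$. Here $e^{-\omega_\bv}\sim\Ga(\alpha)$, the gamma law with shape $\alpha$ and rate $1$, and $G_{\bx,\bv}=\log\sum_{\mathbf p}e^{\omega(\mathbf p)}$. Let $\boldsymbol\xi[\rho]$ be the direction of $(\psi'(\alpha(1-\rho)),\psi'(\alpha\rho))$, where $\psi$ is the digamma function.
\end{itemize}
In both models, for fixed $\rho$ the \emph{Busemann function}
\begin{equation}\label{eq:bus}
B^\rho_{\bx,\by}=\lim_{n\to\infty}(G_{\bx,\bv_n}-G_{\by,\bv_n})
\end{equation}
exists almost surely when $\bv_n\to\infty$ in direction $\boldsymbol\xi[\rho]$; see \cite[Section 2.1]{FS} and \cite[Theorem 4.1]{GRSY}. It depends only on the weights $\omega_\bv$ with $\bv\ge\bx$ or $\bv\ge\by$. In LPP, $B^\rho_{\bx,\bx+\be_1}\sim\Exp(\rho)$ and $B^\rho_{\bx,\bx+\be_2}\sim\Exp(1-\rho)$. In the polymer, $\exp(-B^\rho_{\bx,\bx+\be_1})\sim\Ga(\alpha\rho)$ and $\exp(-B^\rho_{\bx,\bx+\be_2})\sim\Ga(\alpha(1-\rho))$.

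Write $\bx\preceq\by$ if $x_1\le y_1$ and $x_2\ge y_2$. An \emph{edge} is an ordered pair $\ell=\edge\ba\bb$ with $\bb-\ba\in\{\be_1,-\be_2\}$, and $B^\rho_\ell=B^\rho_{\ba,\bb}$ is the \emph{Busemann increment} across it. A \emph{down-right path} is a sequence of consecutive edges. For a fixed $\rho$, the increments along such a path are independent in both models.

\subsection{Main results}

``Increasing'' means Borel and non-decreasing in each coordinate. We say that two random vectors $U$ and $V$ are \emph{negatively associated with each other} if
\begin{equation}\label{eq:NA}
\Cov\big(f(U),g(V)\big)\le0\quad\text{for all bounded increasing $f$ and $g$.}
\end{equation}
All results in this subsection hold for exponential LPP and for the inverse-gamma polymer with any $\alpha>0$. The first one places no condition on the directions.

\begin{theorem}[Separated families]\label{thm:sep}
Fix $\bo\in\Z^2$. Let $U$ be a finite vector of Busemann functions $B^\lambda_{\bc,\bd}$ with $\bc\preceq\bd\preceq\bo$, and let $V$ be a finite vector of Busemann functions $B^\lambda_{\bc,\bd}$ with $\bo\preceq\bc\preceq\bd$. The triple $(\lambda,\bc,\bd)$ may be chosen freely for each coordinate. Then $U$ and $V$ are negatively associated with each other.
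\end{theorem}

The second result allows the two families to interlace. Take edges $\ell_i=\edge{\ba_i}{\bb_i}$, $1\le i\le n$, with $\bb_i\preceq\ba_{i+1}$. Take finite non-empty sets $\Lambda_i\subset(0,1)$ satisfying
\begin{equation}\label{eq:order}
\min\Lambda_i\ge\max\Lambda_{i+1}\quad\text{for $1\le i<n$,}
\end{equation}
and put $X_i=(B^\rho_{\ell_i})_{\rho\in\Lambda_i}$. Let $R$ be a finite vector of Busemann functions $B^\lambda_{\bc,\bd}$ in arbitrary directions. For each coordinate of $R$ we require that $\bc\preceq\bd$ and that, for every $i$, either $\bd\preceq\ba_i$ or $\bb_i\preceq\bc$.

\begin{theorem}[Ordered families]\label{thm:cross}
The vectors $(X_1,\dots,X_n)$ and $R$ are negatively associated with each other.
\end{theorem}

\begin{remark}[Comparison with the earlier theorem]
Theorem 1.1 of \cite{BS} is the special case of Theorem~\ref{thm:cross} in which the model is LPP, $\Lambda_1=\dots=\Lambda_n=\{\rho\}$, and $f=\prod_if_i(B^\rho_{\ell_i})$ is a product of non-negative monotone functions. (Unbounded functions are reached by truncation, and decreasing ones by a change of sign.) In that theorem, the first family consists of independent variables. In Theorem~\ref{thm:cross} the coordinates of each $X_i$ are dependent, and in Theorem~\ref{thm:sep} neither family has any independence.
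\end{remark}

Theorem~\ref{thm:sep} also compares many blocks at once. Let $\bv_0\preceq\dots\preceq\bv_n$. Let $\Xi_i$ be an integrable, increasing function of finitely many $B^\lambda_{\bc,\bd}$ with $\bv_{i-1}\preceq\bc\preceq\bd\preceq\bv_i$. Let $\widehat\Xi_1,\dots,\widehat\Xi_n$ be independent, with $\widehat\Xi_i$ distributed as $\Xi_i$.

\begin{corollary}[Domination by independent blocks]\label{cor:blocks}
For all real $t_1,\dots,t_n$ we have $\P(\bigcap_i\{\Xi_i>t_i\})\le\prod_i\P(\Xi_i>t_i)$, and the same holds with each $>$ replaced by $<$. For every convex $\varphi\colon\R\to\R$,
\[
\E\,\varphi(\Xi_1+\dots+\Xi_n)\le\E\,\varphi(\widehat\Xi_1+\dots+\widehat\Xi_n).
\]
\end{corollary}

Corollaries 1.3 and 1.5 of \cite{BS} correspond to blocks consisting of one edge and one direction. Our last theorem shows that some hypothesis on the two families is needed. Let $\ell_*=\edge{\be_2}{\zero}$ and $\ell_k=\edge{(k-1)\be_1}{k\be_1}$, so that $\ell_*,\ell_1,\ell_2,\dots$ is a down-right path.

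\begin{theorem}[Failure of full negative association]\label{thm:fail}
Let $0<\sigma<\rho<\lambda<1$. For every sufficiently large $n$, there are bounded increasing $f,g\colon\R^2\to\R$ such that
\[
\Cov\Big(f\big(B^\rho_{\ell_*},B^\lambda_{\ell_n}\big),\,g\big(B^\sigma_{\ell_1},B^\rho_{\ell_{n+1}}\big)\Big)>0 .
\]
\end{theorem}

\begin{remark}[Sharpness and remaining questions]
Since $\rho<\lambda$ are arbitrary, any two directions that violate \eqref{eq:order} can be placed on two edges so that the conclusion of Theorem~\ref{thm:cross} fails. Likewise, Theorem~\ref{thm:sep} does not extend to two families that alternate along a path. The example uses three directions, and we do not know whether full negative association holds when only two are present. We prove nothing about non-solvable weights.
\end{remark}

\subsection{Related literature}

The closest work is \cite{BS}, from which we take the idea of varying one increment while freezing a $\sigma$-algebra independent of it. Proposition~\ref{prop:vary}(b) below is the positive-temperature analogue of their Lemmas 3.2 and 3.3. For LPP with singleton sets $\Lambda_i$, Theorem~\ref{thm:cross} is a modest step beyond those lemmas. The general case needs more than monotonicity, and so do Theorems~\ref{thm:sep} and \ref{thm:fail}. For these we use the exact form of the dependence on the varied increment. The independence of increments with ordered directions is due to Shen \cite{Shen}.

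The joint law of Busemann functions on a horizontal line was found by Fan and Sepp\"al\"ainen \cite{FS} for LPP, and by Bates, Fan and Sepp\"al\"ainen \cite{BFS} for the polymer. The latter paper also identifies the law on a single edge and its zero-temperature limit. A finite description for LPP on all edges is in \cite{BEMSS}. Our Proposition~\ref{prop:darboux} is a Darboux, or geometric Pitman, transformation. On a horizontal line it is a form of the two-direction case of \cite{BFS}, and \cite{GRSS} has the continuum counterpart. We prove it because we need a pathwise version along arbitrary down-right paths.

Proving correlation inequalities with a monotone semigroup is a classical method; see \cite{HP}. For Theorem~\ref{thm:sep} we use the semigroup of the O'Connell--Yor polymer \cite{OY}, whose jointly invariant measures on a ring are studied in \cite{CGS}. The cancellation in Lemma~\ref{lem:ibp} is similar in spirit to the integration by parts with which Gu and Quastel \cite{GQ} prove that white noise is invariant for the stochastic Burgers equation. Corollary~\ref{cor:blocks} follows from Theorem~\ref{thm:sep} by a standard argument, as in \cite{Shao}.

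\subsection{Organization of the paper}
Section~\ref{sec:prelim} derives the formula for varying one increment in the polymer. Section~\ref{sec:polymer} uses it to prove Theorems~\ref{thm:sep} and \ref{thm:cross} for the polymer. Section~\ref{sec:main} passes to LPP and proves the remaining statements. Two technical lemmas are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and \ref{sec:polymer} the model is the inverse-gamma polymer. Only finitely many directions are considered at any time.

\subsection{Burke property}

Let $Z^\rho(\bx)=\exp B^\rho_{\bx,\zero}$. Only ratios of $Z^\rho$ matter, so we may multiply it by any positive random constant. It solves
\begin{equation}\label{eq:she}
Z(\bx)=e^{\omega_\bx}\big(Z(\bx+\be_1)+Z(\bx+\be_2)\big),\qquad\bx\in\Z^2.
\end{equation}
For an edge $\ell$, let $\ell^-$ and $\ell^+$ be its coordinate-wise smaller and larger endpoints, and put $\Gamma^\rho_\ell=Z^\rho(\ell^+)/Z^\rho(\ell^-)$. Thus
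\begin{equation}\label{eq:marg}
\Gamma^\rho_\ell=e^{-B^\rho_\ell}\sim\Ga(\alpha\rho)\ \text{ if $\ell$ is horizontal},\qquad
\Gamma^\rho_\ell=e^{B^\rho_\ell}\sim\Ga(\alpha(1-\rho))\ \text{ if $\ell$ is vertical}.
\end{equation}
The \emph{dual weights} $\check\omega$ of direction $\rho$ are defined by
\begin{equation}\label{eq:dual}
\frac1{Z^\rho(\bv)}=e^{\check\omega_\bv}\Big(\frac1{Z^\rho(\bv-\be_1)}+\frac1{Z^\rho(\bv-\be_2)}\Big).
\end{equation}
A vertex is \emph{above} (respectively \emph{below}) a bi-infinite down-right path $\mathcal Y$ if it equals $\by+k\one$ with $\by\in\mathcal Y$ and $k\ge1$ (respectively $k\le-1$).

\begin{proposition}[{Burke property and uniqueness, \cite[Theorem 3.3]{Sep}, \cite[Theorem 4.1]{GRSY}}]\label{prop:burke}\
\begin{enumerate}[\upshape(i)]
\item The field $\check\omega$ has the law of $\omega$. For every bi-infinite down-right path $\mathcal Y$, the variables $\Gamma^\rho_\ell$ on $\mathcal Y$, the weights $\omega_\bv$ below $\mathcal Y$, and the dual weights $\check\omega_\bv$ above $\mathcal Y$ are mutually independent.
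\item Let $Z'$ be a positive solution of \eqref{eq:she}. Suppose that in every rectangle, the ratios $Z'(\ell^+)/Z'(\ell^-)$ along the north and east sides have the laws \eqref{eq:marg}, and are independent of each other and of the weights at the remaining vertices. Then $Z'$ is a multiple of $Z^\rho$.
\end{enumerate}
\end{proposition}

For (ii), observe that the hypothesis determines the joint law of $\omega$ and the ratios of $Z'$, and that the ratios of $Z^\rho$ are functions of $\omega$.

By (i), $\log Z^\rho$ is a random walk along every horizontal or vertical line. Its mean is $\psi(\alpha\rho)$ per step to the right and $-\psi(\alpha(1-\rho))$ per step down. Both are strictly increasing in $\rho$.

We also use a standard fact about gamma variables. If $X,Y,W$ are independent with shapes $a,b,a+b$, then
\begin{equation}\label{eq:bg}
X+Y,\quad\frac{WX}{X+Y},\quad\frac{WY}{X+Y}\quad\text{are independent gamma variables with shapes $a+b$, $a$, $b$.}
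\end{equation}

\subsection{Two directions along a down-right path}

Fix $\rho$ and its dual weights $\check\omega$. For $\lambda\ne\rho$, let $\check Z^\lambda$ be the function $Z^\lambda$ computed from the field $\check\omega$, and define
\[
\Phi(\ell)=\frac{\check Z^\lambda(\ell^-+\one)}{Z^\rho(\ell^+)}.
\]

\begin{proposition}[Darboux representation]\label{prop:darboux}
Let $u=Z^\lambda/Z^\rho$. There is a random $c>0$ such that for every edge $\ell=\edge\ba\bb$,
\begin{equation}\label{eq:darboux}
u(\bb)-u(\ba)=\operatorname{sgn}(\lambda-\rho)\,c\,\Phi(\ell).
\end{equation}
Consequently, if $\bz$ lies on a bi-infinite down-right path with finitely many corners, then $u(\bz)=c\sum\Phi(\ell)$. The sum is over the edges of the path before $\bz$ if $\lambda>\rho$, and after $\bz$ if $\lambda<\rho$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, because $u\to0$ at the relevant end of the path by the law of large numbers. Reflection in the diagonal replaces $(\rho,\lambda)$ by $(1-\rho,1-\lambda)$ and reverses $\preceq$, so we may assume $\lambda>\rho$. Write $Z=Z^\rho$ and $\check Z=\check Z^\lambda$. We build a solution of \eqref{eq:she} from $\Phi$ and then identify it.

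\emph{Step 1: construction.} Consider the unit square with northeast corner $\bv$. The sums of $\Phi$ over its west and south sides, and over its north and east sides, are respectively
\[
\check Z(\bv)\Big(\frac1{Z(\bv-\be_1)}+\frac1{Z(\bv-\be_2)}\Big)\quad\text{and}\quad\frac{\check Z(\bv+\be_2)+\check Z(\bv+\be_1)}{Z(\bv)}.
\]
Both equal $e^{-\check\omega_\bv}\check Z(\bv)/Z(\bv)$, by \eqref{eq:dual} and by \eqref{eq:she} for $\check Z$. Hence there is a function $u'$ on $\Z^2$ with $u'(\bb)-u'(\ba)=\Phi(\ell)$ for every edge. By the law of large numbers, $\Phi(\ell)$ decays exponentially as an edge of either orientation is translated west. So $u'$ has the same finite limit at the west end of all horizontal lines, and we take this limit to be $0$. Then $Z'=Zu'$ is positive, and
\begin{equation}\label{eq:pm}
Z'(\ell^+)=u'(\ell^-)Z(\ell^+)\pm\check Z(\ell^-+\one),
\end{equation}
with $+$ for horizontal edges and $-$ for vertical ones. Adding \eqref{eq:pm} for the two edges with $\ell^-=\bx$ shows that $Z'$ solves \eqref{eq:she}.

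\emph{Step 2: identification.} Put
\[
\Gamma_\ell=\Gamma^\rho_\ell,\qquad\Gamma'_\ell=\frac{Z'(\ell^+)}{Z'(\ell^-)},\qquad\check\Gamma_\ell=\frac{\check Z(\ell^++\one)}{\check Z(\ell^-+\one)},\qquad\eta(\bz)=\frac{\check Z(\bz+\one)}{Z'(\bz)}.
\]
By \eqref{eq:pm} and these definitions,
\begin{equation}\label{eq:eta}
\Gamma'_\ell=\Gamma_\ell\pm\eta(\ell^-)\qquad\text{and}\qquad\eta(\ell^+)\Gamma'_\ell=\eta(\ell^-)\check\Gamma_\ell.
\end{equation}
Solving these equations for $\ell=\edge\ba\bb$ gives
\begin{equation}\label{eq:rec}
\begin{aligned}
\Gamma'_\ell&=\eta(\ba)+\Gamma_\ell, &\eta(\bb)&=\frac{\check\Gamma_\ell\,\eta(\ba)}{\eta(\ba)+\Gamma_\ell}&&\text{if $\ell$ is horizontal},\\
\Gamma'_\ell&=\frac{\Gamma_\ell\check\Gamma_\ell}{\eta(\ba)+\check\Gamma_\ell},\qquad&\eta(\bb)&=\frac{\Gamma_\ell\,\eta(\ba)}{\eta(\ba)+\check\Gamma_\ell}\qquad&&\text{if $\ell$ is vertical}.
\end{aligned}
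\end{equation}
Given a rectangle, let $\mathcal Y$ be the path with one corner that contains its north and east sides. The variables $\check\Gamma_\ell$, $\ell\in\mathcal Y$, depend only on dual weights above $\mathcal Y$. By Proposition~\ref{prop:burke}(i), applied in both environments, the $\Gamma_\ell$ and $\check\Gamma_\ell$ on $\mathcal Y$ and the weights below $\mathcal Y$ are mutually independent.

On the horizontal part of $\mathcal Y$, the recursion reads $1/\eta(\bb)=1/\check\Gamma_\ell+(\Gamma_\ell/\check\Gamma_\ell)/\eta(\ba)$. Since $u'$ vanishes at the west end, $1/\eta(\bz)$ is the series obtained by iterating this recursion from $-\infty$. In particular, $\eta(\bz)$ is a function of the $\Gamma_\ell$ and $\check\Gamma_\ell$ before $\bz$. Now start the recursion $m$ edges before $\bz$ from an independent $\Ga(\alpha(\lambda-\rho))$ variable. By \eqref{eq:bg}, the resulting value at $\bz$ has that same law. It converges in probability to $\eta(\bz)$ as $m\to\infty$, because the product of the ratios $\Gamma_\ell/\check\Gamma_\ell$ tends to $0$. Hence $\eta(\bz)\sim\Ga(\alpha(\lambda-\rho))$.

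Finally, apply \eqref{eq:bg} to \eqref{eq:rec}, one edge at a time along $\mathcal Y$. This shows that the $\Gamma'_\ell$ are independent, with the laws \eqref{eq:marg} for the parameter $\lambda$. They are also independent of the weights below $\mathcal Y$. By Proposition~\ref{prop:burke}(ii), $Z'$ is a multiple of $Z^\lambda$.
\end{proof}

\subsection{Varying one increment}

Fix $\rho$ and an edge $\ell=\edge\ba\bb$. Put $s=B^\rho_\ell$, $\NW=\{\bz:\bz\preceq\ba\}$ and $\SE=\{\bz:\bz\succeq\bb\}$.

\begin{proposition}[Dependence on one increment]\label{prop:vary}
There are a $\sigma$-algebra $\mathcal G$ independent of $s$, and $\mathcal G$-measurable functions $\zeta>0$ and $w^\lambda\ge0$ on $\NW\cup\SE$, with the following property. For $r\in\R$ define
\begin{equation}\label{eq:vary}
Z^\lambda_r=\begin{cases}
\zeta\,(w^\lambda+e^{-r}\ind_{\SE})&\text{if }\lambda>\rho,\\
\zeta\,(\ind_{\NW}+e^{-r}\ind_{\SE})&\text{if }\lambda=\rho,\\
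\zeta\,(w^\lambda+e^{r}\ind_{\NW})&\text{if }\lambda<\rho.
\end{cases}
\end{equation}
Then $Z^\lambda_s$ is a multiple of $Z^\lambda$ on $\NW\cup\SE$. Write $B^\lambda_{\bc,\bd}(r)$ and $\Gamma^\lambda_\ell(r)$ for the quantities computed from $Z^\lambda_r$. They satisfy the following.
\begin{enumerate}[\upshape(a)]
\item With $u=Z^\lambda/Z^\rho$, and up to a term that does not depend on $\bz$,
\[
\partial_r\log Z^\lambda_r(\bz)\big|_{r=s}=\begin{cases}-\ind_{\SE}(\bz)\,u(\ell^-)/u(\bz)&\text{if }\lambda\ge\rho,\\ \phantom{-}\ind_{\NW}(\bz)\,u(\ell^-)/u(\bz)&\text{if }\lambda\le\rho.\end{cases}
\]
\item If $\bc\preceq\bd$ are both in $\NW$ or both in $\SE$, then $B^\lambda_{\bc,\bd}(r)$ is non-increasing in $r$. It is constant if $\lambda\ge\rho$ and $\bc,\bd\in\NW$, and also if $\lambda\le\rho$ and $\bc,\bd\in\SE$.
\item If $\Gamma^\lambda_\ell$ has a larger shape parameter than $\Gamma^\rho_\ell$, then $\Gamma^\lambda_\ell(r)-\Gamma^\rho_\ell(r)$ is constant in $r$. If it has a smaller one, then $\Gamma^\lambda_\ell(r)/\Gamma^\rho_\ell(r)$ is constant in $r$.
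\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $Z^\rho(\ba)=1$. Let $\zeta=Z^\rho$ on $\NW$ and $\zeta=e^sZ^\rho$ on $\SE$, so that $\zeta(\ba)=\zeta(\bb)=1$. Let $\mathcal G$ be generated by $\zeta$ and by the dual weights $\check\omega_\bv$ such that $\bv\ge\bz+\one$ for some $\bz\in\NW\cup\SE$.

To see that $\mathcal G$ is independent of $s$, let $\mathcal Y_L$ be the following path. It comes down vertically to $\ba-L\be_1$, goes east to $\ba$, crosses $\ell$, goes down to $\bb-L\be_2$, and then goes east forever. For large $L$, by \eqref{eq:dual}, any given finite set of generators of $\mathcal G$ is a function of the dual weights above $\mathcal Y_L$ and the increments on $\mathcal Y_L$ other than $s$. Now use Proposition~\ref{prop:burke}(i).

Let $\lambda\ne\rho$ and normalize $\check Z^\lambda(\ell^-+\one)=1$. Every $\bz\in\NW\cup\SE$ lies on a down-right path through $\ell$ with finitely many corners. For each edge $\ell'$ of this path, the numerator of $\Phi(\ell')$ is $\mathcal G$-measurable. The edges before the vertex $\ell^-$ have $(\ell')^+\in\NW$, so $\Phi(\ell')$ is $\mathcal G$-measurable for them. The edges after $\ell^-$ have $(\ell')^+\in\SE$, so $e^{-s}\Phi(\ell')$ is $\mathcal G$-measurable for them. By Proposition~\ref{prop:darboux}, there is therefore a $\mathcal G$-measurable $w^\lambda\ge0$ with
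\begin{equation}\label{eq:w}
\frac{u}{u(\ell^-)}=\begin{cases}
w^\lambda\,\ind_{\NW}+(1+e^sw^\lambda)\,\ind_{\SE}&\text{if }\lambda>\rho,\\
(1+e^{-s}w^\lambda)\,\ind_{\NW}+w^\lambda\,\ind_{\SE}&\text{if }\lambda<\rho.
\end{cases}
\end{equation}
Multiplying by $Z^\rho$ gives \eqref{eq:vary} with $r=s$, up to a constant factor. Differentiating \eqref{eq:vary} and comparing with \eqref{eq:w} gives (a).

By \eqref{eq:darboux}, on each of $\NW$ and $\SE$ the function $w^\lambda$ increases along $\preceq$ if $\lambda>\rho$ and decreases if $\lambda<\rho$. This gives (b).

For (c), evaluate \eqref{eq:w} at $\ell^-$ to find $w^\lambda(\ell^-)\in\{0,1\}$. If $\ell$ is horizontal, then $\Gamma^\rho_\ell(r)=e^{-r}$, while $\Gamma^\lambda_\ell(r)$ equals $w^\lambda(\bb)+e^{-r}$ for $\lambda>\rho$ and $w^\lambda(\bb)e^{-r}$ for $\lambda<\rho$. If $\ell$ is vertical, then $\Gamma^\rho_\ell(r)=e^{r}$, while $\Gamma^\lambda_\ell(r)$ equals $w^\lambda(\ba)e^r$ for $\lambda>\rho$ and $w^\lambda(\ba)+e^r$ for $\lambda<\rho$.
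\end{proof}

Let $H$ be a smooth function, bounded and with bounded gradient, of finitely many $B^\lambda_{\bc,\bd}$ with $\bc,\bd\in\NW\cup\SE$. Write $DH$ for its $r$-derivative at $r=s$. Note that $|\partial_r\log Z^\lambda_r|\le1$. If $\ell$ is horizontal, then $s$ has density proportional to $\exp(-\alpha\rho s-e^{-s})$. Integrating by parts conditionally on $\mathcal G$ gives
\begin{equation}\label{eq:ibp}
\E[\Gamma^\rho_\ell H]=\alpha\rho\,\E[H]-\E[DH].
\end{equation}

\subsection{Monotonicity and test functions}

\begin{lemma}[Monotone kernels]\label{lem:kernel}
Let $K,K'$ be non-zero vectors in $[0,\infty)^{\{0,\dots,N\}}$ such that $K(m)K'(m')\ge K(m')K'(m)$ whenever $m<m'$. Then
\[
\log\sum_mK(m)e^{h_m}-\log\sum_mK'(m)e^{h_m}
\]
is an increasing function of $(h_m-h_{m+1})_{0\le m<N}$. Its derivatives of each positive order are bounded uniformly in $K$, $K'$ and $h$.
\end{lemma}

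\begin{proof}
Let $Q$ and $Q'$ be the probability measures proportional to $Ke^h$ and $K'e^h$. The derivative in $h_m-h_{m+1}$ is $Q([0,m])-Q'([0,m])$, which is non-negative by the likelihood ratio hypothesis. Higher derivatives are differences of cumulants of indicator variables.
\end{proof}

A \emph{test function} is an increasing $C^\infty$ function $f$ on $\R^m$ for which there is an $M$ such that $\partial_if(x)=0$ whenever $|x_i|>M$. Such a function and all its derivatives are bounded. By Lemma~\ref{lem:approx}, it suffices to prove \eqref{eq:NA} for test functions.

\section{Results for the polymer}\label{sec:polymer}

In both proofs we move $f$ or $g$ along a semigroup that preserves monotonicity. The covariance increases along the way and tends to zero.

\subsection{Ordered families}

\begin{proposition}\label{prop:cross}
Theorem~\ref{thm:cross} holds for the polymer.
\end{proposition}

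\begin{proof}
Fix $i$ and put $X'=(X_{i+1},\dots,X_n)$. List $\Lambda_i$ as $\rho_1,\dots,\rho_d$ so that the shape parameters $A_j$ of $\Gamma_j=\Gamma^{\rho_j}_{\ell_i}$ increase with $j$. By \eqref{eq:darboux}, $0<\Gamma_1<\dots<\Gamma_d$. Let $\nu$ be the law of the partial sums of independent gamma variables with shapes $A_1,A_2-A_1,\dots,A_d-A_{d-1}$.

Let $f$ and $g$ be test functions. Regard $f(X_i,X')$ as a function of $\Gamma=(\Gamma_1,\dots,\Gamma_d)$ and $X'$. It is smooth in $\Gamma\in[0,\infty)^d$, with bounded derivatives. Let $\bar f(X')$ be its integral in $\Gamma$ against $\nu$. We claim that
\begin{equation}\label{eq:onestep}
\E[f(X_i,X')g(R)]\le\E[\bar f(X')g(R)].
\end{equation}
Since $\bar f$ is again a test function, we can apply \eqref{eq:onestep} for $i=1,\dots,n$ in turn. This gives $\E[f(X_1,\dots,X_n)g(R)]\le C_f\,\E[g(R)]$, with a constant $C_f$ that does not depend on $g$. Taking $g=\pm1$ shows that $C_f=\E[f(X_1,\dots,X_n)]$. It therefore remains to prove \eqref{eq:onestep}.

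Let $\mathcal G_j$ be the $\sigma$-algebra of Proposition~\ref{prop:vary} for $(\ell_i,\rho_j)$. By \eqref{eq:order} and part (b) of that proposition, $X'$ is $\mathcal G_j$-measurable for every $j$. If $\ell_i$ is vertical, then $f$ is increasing in $\Gamma$, and $g(R)$ is non-increasing in $\Gamma_j$ given $\mathcal G_j$. If $\ell_i$ is horizontal, the same is true of $-f$ and $-g$, and this change of signs does not affect \eqref{eq:onestep}. So we assume these monotonicities.

Consider the operator
\[
L=\sum_{j,k=1}^d\Gamma_{j\wedge k}\,\partial_j\partial_k+\sum_{j=1}^d(A_j-\Gamma_j)\,\partial_j .
\]
In the coordinates $\gamma_j=\Gamma_j-\Gamma_{j-1}$, where $\Gamma_0=A_0=0$, it generates $d$ independent Laguerre diffusions, with generators $\gamma_j\partial^2+(A_j-A_{j-1}-\gamma_j)\partial$. Their transition laws are the usual Poisson mixtures of gamma laws. With $q=e^{-t}$, the semigroup can thus be written as
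\[
f_t(\Gamma,x')=\E\,f\Big(\Big((1-q)\Big[\Gamma^\circ_j+S\Big(\frac{q\,\Gamma_j}{1-q}\Big)\Big]\Big)_{j=1}^d,\ x'\Big).
\]
Here $\Gamma^\circ\sim\nu$, and $S$ is an independent compound Poisson process with rate $1$ and $\Exp(1)$ jumps. This formula shows that $f_t$ is increasing in $\Gamma$ and that $f_t\to\bar f$ as $t\to\infty$. Also, $\partial_{\gamma_j}f_t$ is $q$ times an average of values of $\partial_{\gamma_j}f$, and similarly for second derivatives. So the first two derivatives of $f_t$ are bounded uniformly in $t$. We have $\partial_tf_t=Lf_t$.

Let $\theta_j=\partial_jf_t(\Gamma,X')\ge0$, viewed as a function of $\Gamma_j$ given $\mathcal G_j$. By Proposition~\ref{prop:vary}(c),
\[
\Gamma_j\frac{d\theta_j}{d\Gamma_j}=\sum_k\Gamma_{j\wedge k}\,\partial_k\partial_jf_t,
\qquad\text{hence}\qquad
Lf_t=\sum_j\Big(\Gamma_j\frac{d\theta_j}{d\Gamma_j}+(A_j-\Gamma_j)\theta_j\Big).
\]
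Given $\mathcal G_j$, the variable $\Gamma_j$ has the $\Ga(A_j)$ density $p_j$. The $j$th summand equals $p_j^{-1}\frac d{d\Gamma_j}(\Gamma_j\theta_jp_j)$, and $\Gamma_j\theta_jp_j$ vanishes at $0$ and $\infty$. Integrating by parts,
\[
\frac d{dt}\E[f_t(\Gamma,X')g(R)]=-\sum_j\E\Big[\Gamma_j\theta_j\frac{d\,g(R)}{d\Gamma_j}\Big]\ge0 .
\]
Comparing $t=0$ with $t=\infty$ gives \eqref{eq:onestep}.
\end{proof}

\subsection{Separated families}

By translation invariance, take $\bo=\zero$. Let $\rho_1<\dots<\rho_d$ be the directions appearing in $U$ and $V$. Fix test functions $f$ and $g$, and put $F=f(U)-\E f(U)$. On the positive horizontal axis, write
\[
h^i_k=\log Z^{\rho_i}(k\be_1),\qquad B^i_k=h^i_k-h^i_{k+1},\qquad\Gamma^i_k=e^{-B^i_k},\qquad\partial_{k,i}=\partial/\partial h^i_k .
\]
Let $\mathcal C_N$ be the class of functions $\phi$ of $(h^i_k)_{i\le d,\,0\le k\le N}$ that are increasing functions of the increments $(B^i_k)_{i\le d,\,0\le k<N}$, and that are smooth and bounded with bounded derivatives of all orders. Define
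\[
\mathcal L\phi=\sum_{k=0}^N\sum_{i=1}^d\Gamma^i_k\,\partial_{k,i}\phi+\frac12\sum_{k=0}^N\Big(\sum_{i=1}^d\partial_{k,i}\Big)^2\phi .
\]
The following lemma is the heart of the proof.

\begin{lemma}[Sign of the generator]\label{lem:ibp}
For every $\phi\in\mathcal C_N$, we have $\E[F\,\mathcal L\phi]\ge0$.
\end{lemma}

\begin{proof}
Let $D_{k,i}$ be the derivative $D$ for the edge $\edge{k\be_1}{(k+1)\be_1}$ and the direction $\rho_i$. Put $u^{ij}=Z^{\rho_j}/Z^{\rho_i}$ and $u^{ij}_k=u^{ij}(k\be_1)$. By Proposition~\ref{prop:vary}(a), on functions of the increments $B^j_m$ we have $D_{k,i}=\sum_{m,j}\kappa(k,i;m,j)\,\partial_{m,j}$, where
\[
\kappa(k,i;m,j)=\begin{cases}
-\ind\{m>k\}\,u^{ij}_k/u^{ij}_m&\text{if }j>i,\\
\frac12\ind\{m\le k\}-\frac12\ind\{m>k\}&\text{if }j=i,\\
\phantom{-}\ind\{m\le k\}\,u^{ij}_k/u^{ij}_m&\text{if }j<i.
\end{cases}
\]
For $j=i$ we averaged the two formulas in (a). Since $u^{ji}=1/u^{ij}$,
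\begin{equation}\label{eq:anti}
\kappa(k,i;m,j)+\kappa(m,j;k,i)=\ind\{k=m\}.
\end{equation}
Apply \eqref{eq:ibp} with $H=F\,\partial_{k,i}\phi$ and sum over $k$ and $i$. The terms containing $\alpha\rho_i$ cancel, because $\sum_k\partial_{k,i}\phi=0$. This leaves
\[
\sum_{k,i}\E[F\,\Gamma^i_k\partial_{k,i}\phi]=-\sum_{k,i}\E[D_{k,i}F\;\partial_{k,i}\phi]-\E\Big[F\sum_{k,i,m,j}\kappa(k,i;m,j)\,\partial_{m,j}\partial_{k,i}\phi\Big].
\]
By \eqref{eq:anti} and the symmetry of second derivatives, the last sum is exactly the second-order part of $\mathcal L\phi$. Hence
\begin{equation}\label{eq:form}
\E[F\,\mathcal L\phi]=-\sum_{k,i}\E[D_{k,i}F\;\partial_{k,i}\phi].
\end{equation}

Let $B^{\rho_j}_{\bc,\bd}$ be a coordinate of $U$, so that $\bc\preceq\bd\preceq\zero\preceq k\be_1$. By Proposition~\ref{prop:vary}(a), $D_{k,i}B^{\rho_j}_{\bc,\bd}=0$ if $j\ge i$. If $j<i$, then
\[
D_{k,i}B^{\rho_j}_{\bc,\bd}=-u^{ij}_k\Big(\frac1{u^{ij}(\bd)}-\frac1{u^{ij}(\bc)}\Big).
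\]
For $j<i$, the function $u^{ij}$ decreases along $\preceq$. Since $f$ is increasing, it follows that $D_{k,i}F=-\sum_{j<i}C_{ij}u^{ij}_k$, with random variables $C_{ij}\ge0$ that \emph{do not depend on $k$}. Summation by parts in \eqref{eq:form} now gives
\[
\E[F\,\mathcal L\phi]=\sum_{j<i}\E\Big[C_{ij}\sum_{k=0}^{N-1}\big(u^{ij}_k-u^{ij}_{k+1}\big)\frac{\partial\phi}{\partial B^i_k}\Big]\ge0 .\qedhere
\]
\end{proof}

Up to a boundary term, $\mathcal L$ generates $d$ copies of the O'Connell--Yor dynamics driven by the same noise. To define them, let $W_0,W_1,\dots$ be independent standard Brownian motions, independent of $\omega$. Set $K_t(k,m)=0$ for $m<k$ and $K_t(k,k)=e^{W_k(t)}$. For $m>k$, set
\[
K_t(k,m)=\int_{0<t_{m-1}<\dots<t_k<t}\exp\Big(\sum_{l=k}^m\big[W_l(t_{l-1})-W_l(t_l)\big]\Big)\,dt_k\cdots dt_{m-1},
\]
where $t_m=0$ and $t_{k-1}=t$. For $0\le k\le N$, define
\begin{equation}\label{eq:OY}
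h^i_k(t)=\log\sum_{m=k}^NK_t(k,m)e^{h^i_m},\qquad Q^{i,N}_t(k,m)=K_t(k,m)\,e^{h^i_m-h^i_k(t)} .
\end{equation}
Then $dh^i_k=e^{h^i_{k+1}-h^i_k}\,dt+dW_k$ for $k<N$, and $dh^i_N=dW_N$. So $h(t)$ is a diffusion with generator $\mathcal L-\sum_i\Gamma^i_N\partial_{N,i}$. Write $P^N_t\phi(h)=\E_W\,\phi(h(t))$, where $\E_W$ averages over the Brownian motions only.

\begin{proposition}\label{prop:sep}
Theorem~\ref{thm:sep} holds for the polymer.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the axis.} For $\bz\succeq\zero$ and $m\ge0$, let $K(\bz,m)$ be the sum of $e^{\omega(\mathbf p)-\omega_{m\be_1}}$ over the up-right paths $\mathbf p$ from $\bz$ that end at $m\be_1$ and do not touch the horizontal axis earlier. We have
\begin{equation}\label{eq:axis}
Z^\rho(\bz)=\sum_{m\ge0}K(\bz,m)Z^\rho(m\be_1).
\end{equation}
Indeed, by \eqref{eq:she}, the numbers $e^{\omega_\bx}Z^\rho(\bx+\be_j)/Z^\rho(\bx)$, $j=1,2$, are the transition probabilities of an up-right Markov chain. Identity \eqref{eq:axis} says that this chain reaches the axis. It does, because the probability of $n$ consecutive $\be_1$ steps from a given vertex is $\exp(n[\psi(\alpha\rho)-\psi(\alpha)]+o(n))\to0$.

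Let $\bc\preceq\bd$ and $m<m'$. A path from $\bc$ to $m'\be_1$ must meet a path from $\bd$ to $m\be_1$. Exchanging their tails shows that $K(\bc,m)K(\bd,m')\ge K(\bc,m')K(\bd,m)$.

For large $n$, let $V^n$ be the vector obtained from $V$ by truncating \eqref{eq:axis} at $m=n$. Then $V^n\to V$ almost surely. The kernel $K$ depends only on weights below the axis, and these are independent of $F$ and the increments $B^i_k$. By Lemma~\ref{lem:kernel}, averaging $g(V^n)$ over these weights gives a function in $\mathcal C_n$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\E[F\phi]\le0\quad\text{for every $n$ and every $\phi\in\mathcal C_n$.}
\end{equation}

\emph{Step 2: the covariance increases.} Fix $\phi\in\mathcal C_n$ and let $N\ge n$. The same exchange of tails shows that the vectors $K_t(k,\cdot)$ and $K_t(k+1,\cdot)$ satisfy the hypothesis of Lemma~\ref{lem:kernel}. So $P^N_t\phi\in\mathcal C_N$, with bounds on its derivatives that are uniform in $t$. By \eqref{eq:OY}, for a fixed starting point the drifts have locally bounded moments. The Markov property and It\^o's formula thus give the backward equation
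\[
\partial_tP^N_t\phi=\Big(\mathcal L-\sum_i\Gamma^i_N\partial_{N,i}\Big)P^N_t\phi .
\]
The right-hand side is bounded by $C_N(1+\sum_{k,i}\Gamma^i_k)$, which is integrable. By Lemma~\ref{lem:ibp},
\[
\E[FP^N_T\phi]-\E[F\phi]\ge-\sum_i\int_0^T\E\big[|F|\,\Gamma^i_N\,|\partial_{N,i}P^N_t\phi|\big]\,dt .
\]
Moreover $|\partial_{N,i}P^N_t\phi|\le C\sum_{k\le n}\E_WQ^{i,N}_t(k,N)$, with $C$ depending only on $\phi$. We have $Q^{i,N}_t\le1$, and the law of $\Gamma^i_N$ does not depend on $N$. So Lemma~\ref{lem:OY}(a), the Cauchy--Schwarz inequality and bounded convergence show that the integral tends to $0$ as $N\to\infty$. Therefore
\begin{equation}\label{eq:increase}
\E[F\phi]\le\liminf_{N\to\infty}\E[FP^N_T\phi]\quad\text{for every $T>0$.}
\end{equation}

\emph{Step 3: the covariance tends to zero.} Fix $M>n$. Let $\widehat h^i_k(T)$ be defined as in \eqref{eq:OY}, but with the sum restricted to $M\le m\le N$. Then
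\[
h^i_k(T)-\widehat h^i_k(T)=-\log\Big(1-\sum_{m<M}Q^{i,N}_T(k,m)\Big).
\]
Since $\phi$ is bounded and Lipschitz, Lemma~\ref{lem:OY}(b) shows that $\E|\phi(h(T))-\phi(\widehat h(T))|\to0$ as $T\to\infty$, uniformly in $N\ge n+T$. The variable $\E_W\phi(\widehat h(T))$ depends only on the increments $B^i_m$ with $m\ge M$. It is therefore measurable with respect to $\mathcal T_M=\sigma(\omega_\bv:v_1\ge M)$. Letting $T\to\infty$ in \eqref{eq:increase} gives
\[
\E[F\phi]\le\|\phi\|_\infty\,\E\big|\E[F\mid\mathcal T_M]\big| .
\]
The right-hand side tends to $0$ as $M\to\infty$, by backward martingale convergence and Kolmogorov's zero--one law. This proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of main results}\label{sec:main}

\subsection{Proofs of Theorem \ref{thm:sep} and Theorem \ref{thm:cross}}

\begin{lemma}[Zero-temperature limit]\label{lem:zero}
As $\alpha\to0$, the finite-dimensional distributions of $(\alpha B^\rho_{\bx,\by})_{\rho,\bx,\by}$ in the polymer converge to those of $(B^\rho_{\bx,\by})_{\rho,\bx,\by}$ in exponential LPP.
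\end{lemma}

\begin{proof}
First fix one direction $\rho$ and a rectangle. In either model, the increments along the north and east sides and the weights at the remaining vertices are independent. They determine $B^\rho$ in the rectangle, through \eqref{eq:she} in the polymer and through
\[
B^\rho_{\bx,\zero}=\omega_\bx+\max\{B^\rho_{\bx+\be_1,\zero},B^\rho_{\bx+\be_2,\zero}\}
\]
in LPP. Now $-\alpha\log\Ga(\alpha\tau)\Rightarrow\Exp(\tau)$, and $\alpha\log(e^{a/\alpha}+e^{b/\alpha})\to\max\{a,b\}$ uniformly. So the pair $(\alpha\omega,\alpha B^\rho)$ converges in law to the corresponding pair in LPP.

For several directions, it follows that $(\alpha\omega,\alpha B^{\rho_1},\dots,\alpha B^{\rho_d})$ is tight in the product topology. Let $(\omega,H^1,\dots,H^d)$ be a subsequential limit. Each pair $(\omega,H^j)$ has the law of $(\omega,B^{\rho_j})$ in LPP. Since $B^{\rho_j}$ is a measurable function of $\omega$, we get $H^j=B^{\rho_j}(\omega)$ almost surely. This identifies the limit.
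\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:sep} and \ref{thm:cross}]
The polymer cases are Propositions~\ref{prop:sep} and \ref{prop:cross}. For LPP, let $f$ and $g$ be test functions. Apply the polymer result to $f(\alpha\,\cdot)$ and $g(\alpha\,\cdot)$, and let $\alpha\to0$ using Lemma~\ref{lem:zero}. Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\subsection{Proof of the corollary}

\begin{proof}[Proof of Corollary \ref{cor:blocks}]
By Theorem~\ref{thm:sep} with $\bo=\bv_{n-1}$, the vector $(\Xi_1,\dots,\Xi_{n-1})$ and the variable $\Xi_n$ are negatively associated with each other. The two product bounds follow by induction.

Let $S=\Xi_1+\dots+\Xi_{n-1}$, and take the $\widehat\Xi_i$ independent of the environment. For every $t$,
\[
\E(S+\Xi_n-t)^+=\int_\R\P(S>r,\ \Xi_n>t-r)\,dr\le\int_\R\P(S>r)\,\P(\Xi_n>t-r)\,dr=\E(S+\widehat\Xi_n-t)^+ .
\]
Since $S+\Xi_n$ and $S+\widehat\Xi_n$ have the same mean, this implies $\E\varphi(S+\Xi_n)\le\E\varphi(S+\widehat\Xi_n)$ for every convex $\varphi$. Condition on $\widehat\Xi_n$ and use induction.
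\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}

The idea is as follows. A very negative value of $B^\rho_{\ell_*}$ forces $B^\lambda$ to follow $B^\rho$ for a long distance to the right. A very large value of $B^\rho_{\ell_{n+1}}$ forces $B^\sigma$ to follow $B^\rho$ for a long distance to the left. We tune both distances to $n+O(\sqrt n)$. Whether these effects reach $\ell_n$ and $\ell_1$ is then decided in part by the same Gaussian fluctuation of $\sum_{k\le n}B^\rho_{\ell_k}$. This creates a positive correlation.

To treat both models together, define
\[
a\oplus b=\begin{cases}\log(e^a+e^b)&\text{in the polymer},\\ \max\{a,b\}&\text{in LPP},\end{cases}
\qquad
\chi(r)=\begin{cases}\exp(-e^{-r})&\text{in the polymer},\\ \ind\{r>0\}&\text{in LPP}.\end{cases}
\]
In this subsection, $B^\tau_k=B^\tau_{\ell_k}$ with $\ell_k=\edge{(k-1)\be_1}{k\be_1}$, $k\in\Z$. For $n\ge2$ and $x,y>0$, put
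\begin{align*}
\chi_0&=\chi(-B^\rho_{\ell_*}-x),&\Delta_k&=\sum_{i=1}^k(B^\rho_i-B^\lambda_i),&\widetilde B^\lambda&=B^\rho_n+(\Delta_{n-1}\oplus x)-(\Delta_n\oplus x),\\
\chi_1&=\chi(B^\rho_{n+1}-y),&\Delta'_k&=\sum_{i=k+1}^n(B^\sigma_i-B^\rho_i),&\widetilde B^\sigma&=B^\rho_1+(\Delta'_0\oplus y)-(\Delta'_1\oplus y).
\end{align*}

\begin{lemma}[Effect of the two tilts]\label{lem:tilt}
For bounded continuous $\varphi_0$ and $\varphi_1$,
\begin{gather*}
\E[\chi_0\varphi_0(B^\lambda_n)]=\E[\chi_0]\,\E[\varphi_0(\widetilde B^\lambda)],\qquad
\E[\chi_1\varphi_1(B^\sigma_1)]=\E[\chi_1]\,\E[\varphi_1(\widetilde B^\sigma)],\\
\E[\chi_0\chi_1\varphi_0(B^\lambda_n)\varphi_1(B^\sigma_1)]=\E[\chi_0]\,\E[\chi_1]\,\E[\varphi_0(\widetilde B^\lambda)\varphi_1(\widetilde B^\sigma)].
\end{gather*}
\end{lemma}

\begin{proof}
Consider the polymer first. We have $\chi_0=\exp(-e^x\Gamma^\rho_{\ell_*})$. Tilting a gamma variable $\Gamma$ by $\exp(-e^x\Gamma)$ has the same effect on its law as dividing it by $1+e^x$. In Proposition~\ref{prop:vary} for $(\ell_*,\rho)$, the tilt therefore replaces $s$ by $r=s-\log(1+e^x)$. By \eqref{eq:vary} and \eqref{eq:w}, this replaces $Z^\lambda$ on $\SE$ by a multiple of $Z^\rho\,(u/u(\zero)+e^x)$, where $u=Z^\lambda/Z^\rho$. Since $u(k\be_1)/u(\zero)=e^{\Delta_k}$, the increment $B^\lambda_n$ becomes $\widetilde B^\lambda$. The increments $B^\sigma_k$ and $B^\rho_k$ with $k\ge1$ do not change.

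Similarly, $\chi_1=\exp(-e^y\Gamma^\rho_{\ell_{n+1}})$. In Proposition~\ref{prop:vary} for $(\ell_{n+1},\rho)$, this tilt replaces $s$ by $s+\log(1+e^y)$. It replaces $Z^\sigma$ on $\NW$ by a multiple of $Z^\rho\,(u/u(n\be_1)+e^y)$, where now $u=Z^\sigma/Z^\rho$. Since $u(k\be_1)/u(n\be_1)=e^{\Delta'_k}$, the increment $B^\sigma_1$ becomes $\widetilde B^\sigma$. The increments $B^\lambda_k$ and $B^\rho_k$ with $k\le n$ do not change, so neither does $\widetilde B^\lambda$.

The first two identities follow, and the third follows by applying the tilts in this order. For LPP, use the polymer identities with $x/\alpha$, $y/\alpha$ and $\varphi_j(\alpha\,\cdot)$, and let $\alpha\to0$. Lemma~\ref{lem:zero} applies because the limiting laws of $B^\rho_{\ell_*}$ and $B^\rho_{n+1}$ have no atoms.
\end{proof}

\begin{lemma}[Joint central limit theorem]\label{lem:clt}
Let $\mathbf B_k=(B^\sigma_k,B^\rho_k,B^\lambda_k)$. As $n\to\infty$, the three vectors $\mathbf B_1$, $\mathbf B_n$ and $n^{-1/2}\sum_{k=1}^n(\mathbf B_k-\E\mathbf B_k)$ converge jointly in law to independent limits. The third limit $(\mathcal N_\sigma,\mathcal N_\rho,\mathcal N_\lambda)$ has independent, centered, non-degenerate Gaussian coordinates.
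\end{lemma}

\begin{proof}
We claim that $(\mathbf B_k)$ can be realized as a shift-covariant function of three independent i.i.d.\ sequences $I^\sigma,I^\rho,I^\lambda$ in such a way that $I^\tau_k$ has the law of $B^\tau_k$ and $\sum_{k=1}^n(B^\tau_k-I^\tau_k)$ is tight.

For LPP, \cite[Theorem 3.2]{FS} states that, after the index is reversed, $(B^\lambda,B^\rho,B^\sigma)$ has the law of
\[
\big(I^\lambda,\ \mathsf D(I^\rho,I^\lambda),\ \mathsf D(\mathsf D(I^\sigma,I^\rho),I^\lambda)\big).
\]
Here $\mathsf D(I,S)$ is the interdeparture process of the stationary queue with interarrival times $I$ and service times $S$. The claim follows because $\mathsf D(I,S)_k-I_k=J_k-J_{k-1}$, where $J$ is the stationary sequence of sojourn times \cite[Section 2.3]{FS}.

For the polymer, take $I^\sigma=B^\sigma$ and apply Proposition~\ref{prop:darboux} with the dual weights of direction $\sigma$. For $\tau\in\{\rho,\lambda\}$, the second equation in \eqref{eq:eta} gives
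\[
B^\tau_k=\check B^\tau_k+\log\eta^\tau(k\be_1)-\log\eta^\tau((k-1)\be_1).
\]
Here $\check B^\tau_k$ is the Busemann increment of $\check\omega$ across $\ell_k+\one$, and $\eta^\tau$ is a shift-covariant function of $(B^\sigma,\check B^\tau)$. The pair $(\check B^\rho,\check B^\lambda)$ is independent of $B^\sigma$. Take $I^\rho=\check B^\rho$ and repeat the argument in the environment $\check\omega$ to obtain $I^\lambda$. This proves the claim.

Now approximate $\mathbf B_1$ and $\mathbf B_n$ in probability by functions of the variables $I^\tau_k$ with $k$ within a fixed distance of $1$ and $n$, respectively. Replace $\sum_kB^\tau_k$ by $\sum_kI^\tau_k$, and remove from this sum the boundedly many terms in the two windows. For large $n$ the three resulting vectors are independent, and the ordinary central limit theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
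Take $x=n\,\E[B^\rho_1-B^\lambda_1]$ and $y=n\,\E[B^\sigma_1-B^\rho_1]$, both of which are positive. Fix a strictly increasing Lipschitz function $\varphi\colon\R\to(0,1)$. The functions
\[
f(r,r')=-\chi(-r-x)\big(1-\varphi(r')\big),\qquad g(r,r')=\varphi(r)\,\chi(r'-y)
\]
are bounded and increasing. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:cov}
\Cov\big(f(B^\rho_{\ell_*},B^\lambda_n),\,g(B^\sigma_1,B^\rho_{n+1})\big)=\E[\chi_0]\,\E[\chi_1]\,\Cov\big(\varphi(\widetilde B^\lambda),\varphi(\widetilde B^\sigma)\big),
\end{equation}
and $\E[\chi_0]\,\E[\chi_1]>0$.

By Lemma~\ref{lem:clt}, $(\Delta_n-x)/\sqrt n\Rightarrow\mathcal N_\rho-\mathcal N_\lambda$ and $(\Delta'_0-y)/\sqrt n\Rightarrow\mathcal N_\sigma-\mathcal N_\rho$. So $|\Delta_n-x|$ and $|\Delta'_0-y|$ tend to infinity in probability, whereas $\Delta_n-\Delta_{n-1}$ and $\Delta'_0-\Delta'_1$ are tight. Hence, up to errors that tend to $0$ in probability,
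\[
\widetilde B^\lambda=\begin{cases}B^\lambda_n&\text{if }\Delta_n>x,\\ B^\rho_n&\text{otherwise},\end{cases}
\qquad\qquad
\widetilde B^\sigma=\begin{cases}B^\sigma_1&\text{if }\Delta'_0>y,\\ B^\rho_1&\text{otherwise}.\end{cases}
\]
Let $m_\tau=\E\varphi(B^\tau_1)$, which is strictly decreasing in $\tau$. The asymptotic independence in Lemma~\ref{lem:clt} gives
\[
\lim_{n\to\infty}\Cov\big(\varphi(\widetilde B^\lambda),\varphi(\widetilde B^\sigma)\big)
=(m_\rho-m_\lambda)(m_\sigma-m_\rho)\,\Cov\big(\ind\{\mathcal N_\lambda>\mathcal N_\rho\},\ind\{\mathcal N_\sigma>\mathcal N_\rho\}\big).
\]
Given $\mathcal N_\rho$, the two indicators are independent, and both conditional means are strictly decreasing functions of $\mathcal N_\rho$. The limit is therefore positive, and so is \eqref{eq:cov} for all large $n$.
\end{proof}

\appendix
\section{Technical calculations}\label{app}

\subsection{Approximation of increasing functions}

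\begin{lemma}[Test functions suffice]\label{lem:approx}
If $\Cov(f(U),g(V))\le0$ for all test functions $f$ and $g$, then \eqref{eq:NA} holds.
\end{lemma}

\begin{proof}
A bounded continuous increasing function is a bounded pointwise limit of test functions: truncate each coordinate to $[-M,M]$ and mollify. The indicator of a closed increasing set $C$ is the pointwise limit of the continuous increasing functions $(1-n\operatorname{dist}(\cdot,C))^+$. A Borel increasing set in $\R^m$ is approximated in measure by the closed increasing sets $K+[0,\infty)^m$, where $K$ runs over its compact subsets. Finally, a bounded increasing function is a constant plus an integral of indicators of increasing sets.
\end{proof}

\subsection{Starting point of the O'Connell--Yor polymer}

\begin{lemma}[Location of the starting point]\label{lem:OY}
Fix $i$ and $k$, and recall \eqref{eq:OY}.
\begin{enumerate}[\upshape(a)]
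\item For fixed $t>0$, $Q^{i,N}_t(k,N)\to0$ in probability as $N\to\infty$.
\item For fixed $m\ge k$, $\sup_{N\ge k+t}Q^{i,N}_t(k,m)\to0$ in probability as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $i$ from $h$, and recall that $h_m$ is a random walk with mean step $\psi(\alpha\rho_i)$. For fixed integration variables, the exponent in $K_t(k,m)$ is a centered Gaussian variable with variance $t$. The domain of integration has volume $t^{m-k}/(m-k)!$.

(a) We have $Q^{i,N}_t(k,N)\le K_t(k,N)e^{h_N-h_k}/K_t(k,k)$. The mean $\E K_t(k,N)=e^{t/2}t^{N-k}/(N-k)!$ decays faster than any exponential in $N$, while $h_N-h_k=O(N)$ almost surely.

(b) Choose $\varepsilon\in(0,1)$ such that $\delta=\log(1/\varepsilon)+\psi(\alpha\rho_i)>0$, and let $j=\lfloor\varepsilon t\rfloor$. For $N\ge k+t$,
\[
Q^{i,N}_t(k,m)\le\frac{K_t(k,m)\,e^{h_m-h_k}}{K_t(k,k+j)\,e^{h_{k+j}-h_k}} .
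\]
For $t\ge1$, we have $\log K_t(k,m)\le(m-k)\log t+2\sum_{l=k}^m\sup_{[0,t]}|W_l|$. So the logarithm of the numerator is at most $O_\P(\sqrt t)$. By Jensen's inequality, $\log K_t(k,k+j)\ge\log(t^j/j!)+\overline W$, where $\overline W$ is the average of the exponent over the domain of integration. Here $\E\overline W^2\le t$ and $t^j/j!\ge\varepsilon^{-j}$. So the logarithm of the denominator is at least $\delta j-O_\P(\sqrt t)$, and the ratio tends to $0$ in probability.
\end{proof}

\end{document}
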